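\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Information Storage Between Stripes in the\\ Stochastic Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A grid of interacting spins gradually forgets the pattern written on it. Goldfeld, Bresler and Polyanskiy measured this loss by the information capacity $I_n(t):=\max_{p_{X_0}}I(X_0;X_t)$ of $t$ steps of Glauber dynamics on the $\sqrt n\times\sqrt n$ grid. Their main zero-temperature theorem gives $I_n(t)=\Omega(n/a)$ for $t$ up to order $an$. It writes bits into square droplets and rests on the Lifshitz law for a droplet's lifetime.

We give a short elementary proof that needs no droplets. The bits are written on single rows, each lying between two frozen stripes of opposite spin. The stripes cancel, so the row follows a linear update rule, and an induction on $t$ bounds the probability of a reading error. This yields the stronger estimate $I_n(t)=\Omega(n/\sqrt a)$. In particular, $\omega(\sqrt n)$ bits can be stored whenever $t=o(n^2)$, which answers their question about times beyond $n^{3/2}$. We also give short proofs of their infinite-time capacity theorem and their low-temperature achievability theorem.
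\end{abstract}

\section{Introduction}

\subsection{Storing Information in Interacting Spins}

Data written on a magnetic medium must survive the interactions between the particles that carry it. Goldfeld, Bresler and Polyanskiy \cite{GBP} proposed to treat these interactions as a channel. The input $X_0$ is a spin configuration on a grid of $n$ sites. The output $X_t$ is the state of the stochastic Ising model (SIM) \cite{Glauber} at inverse temperature $\beta$ after $t$ single-site updates. The amount of data that survives is measured by
\begin{equation*}
I_n^{(\beta)}(t):=\max_{p_{X_0}}I(X_0;X_t).
\end{equation*}
At zero temperature ($\beta=\infty$) we write $I_n(t)$.

Order $n$ bits can be stored for time linear in $n$, and order $\sqrt n$ bits can be stored forever \cite{GBP}. The main theorem on the times in between \cite[Theorem 4]{GBP} states that for $a(n)=o(n)$ there is $c>0$ such that\footnote{Since $I_n(t)\le n$, the statement presumes that $a(n)$ is bounded away from zero. In \cite{GBP} it is the area of a droplet, so $a(n)\ge1$.}
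\begin{equation}
I_n(t)=\Omega\big(n/a(n)\big),\qquad \forall\, t\le c\cdot a(n)\cdot n.\label{EQ:GBP}
\end{equation}
Our goal is a simple proof of \eqref{EQ:GBP}.

\subsection{Droplets and Flat Interfaces}

The proof in \cite{GBP} assigns each bit to a square droplet of area $a(n)$. It passes to continuous time, splits the grid into independent Z-channels, and applies the Lifshitz law, by which an $\ell\times\ell$ droplet lives for order $\ell^2$ updates per site. This law was proved for a modified dynamics in \cite{CSS}. For the SIM, the upper bound on the lifetime is due to \cite{FSS} and the matching lower bound to \cite[Theorem 2]{CMST}. The scaling limit of convex droplets was found in \cite{LST}.

Storage needs the lower bound, which is delicate because a droplet may break into pieces. The derivation in \cite{GBP} handles this with an auxiliary dynamics, a case analysis of the droplet's contour, Hopf's Umlaufsatz, and an exponential moment estimate.

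Flat interfaces are much easier to analyze. Spirin, Krapivsky and Redner \cite{SKR} observed that stripes of width at least two are frozen and that a kink on the edge of a stripe diffuses. They also noted, on a tree, that cancelling neighbors can reduce a segment of spins to a one-dimensional chain. At zero temperature such a chain is the voter model \cite{CS,HL}, whose mean spins obey a linear equation that goes back to Glauber \cite{Glauber}. These known facts are the ingredients of our proof. What we add is their use as a storage scheme.

\subsection{The Storage Scheme and Contributions}

\subsubsection{\underline{Zero Temperature}}
We fill the grid with stripes of width two and alternating spin, leaving one free row between consecutive stripes. Every free row evolves as a voter model. A run of order $\ell$ equal spins in such a row retains its bit for order $\ell^2$ updates per site. This is the lifetime of an $\ell\times\ell$ droplet, obtained with order $\ell$ sites.

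The resulting bound (Theorem \ref{TM:main}) implies \eqref{EQ:GBP} with $c=1$, and even with $n/\sqrt{a(n)}$ in place of $n/a(n)$. The proof works directly in discrete time and uses no prior result on the SIM. It also settles the question, raised in the discussion section of \cite{GBP}, of whether more than order $\sqrt n$ bits can outlast time $n^{3/2}$. They can, for every $t=o(n^2)$.

We then revisit the limit $t\to\infty$. A single extremal argument replaces the contour analysis and the path-building algorithms behind \cite[Theorems 1 and 2]{GBP}.

\subsubsection{\underline{Positive Temperature}}
The same scheme tolerates thermal noise for order $e^\beta$ updates per site, uniformly in $n$. This recovers and strengthens \cite[Theorem 9]{GBP}. Table \ref{TABLE:summary} compares the bounds. We do not reprove the Lifshitz law, which is no longer needed, and we do not address the 1-bit upper bound of \cite{GBP} for Gibbs-distributed inputs.

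\begin{table*}[!t]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Temperature & Time & Capacity bound in \cite{GBP} & This paper\\ \hline\hline
$\beta=\infty$ & $t=O(a(n)\cdot n)$ & $\Omega(n/a(n))$ & $\Omega\big(n/\sqrt{a(n)}\big)$\\ \hline
$\beta=\infty$ & $t=n^{3/2}$ & $\Omega(\sqrt n)$ & $\Omega(n^{3/4})$\\ \hline
$\beta=\infty$ & $t\to\infty$ & $\Theta(\sqrt n)$ & Same, shorter proof\\ \hline
Large finite $\beta$ & $e^{c\beta}$ updates per site, $0<c<1$ & $\Omega(\sqrt n)$ & $\Omega\big(\max\{\sqrt n,\,ne^{-c\beta/2}\}\big)$\\ \hline
\end{tabular}
\caption{Storage guarantees for the SIM on the square grid}\label{TABLE:summary}
\end{table*}

\subsection{Organization}

Section \ref{SEC:model} defines the dynamics. Section \ref{SEC:superlinear} contains the entire proof of the main theorem. Sections \ref{SEC:infinite} and \ref{SEC:positive} treat infinite time and positive temperature, each with one lemma proved in an appendix. Section \ref{SEC:discussion} lists open problems.

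\section{The Model}\label{SEC:model}

\subsection{Notation}

Let $N:=\sqrt n$ be an integer and $[N]:=\{1,\ldots,N\}$. The grid has vertex set $\mathcal V_n:=[N]^2$, and the site $(i,j)$ lies in column $i$ and row $j$. The boundary is free, so the set $\mathcal N_v$ of nearest neighbors of $v$ has at most four elements. Configurations are elements of $\Omega_n:=\{-1,+1\}^{\mathcal V_n}$. Logarithms are to base 2, and $h$ is the binary entropy function.

\subsection{The Stochastic Ising Model}

Each step of the chain $(X_t)_{t\in\mathbb N_0}$ selects a uniformly random site $v$ and redraws its spin. If the spins in $\mathcal N_v$ sum to $S$, the new spin is $+1$ with probability
\begin{equation*}
\phi_\beta(S):=\frac{1}{1+e^{-2\beta S}},
\end{equation*}
and $-1$ otherwise. We write $\mathbb P_\sigma$ for the law of the chain started at $\sigma$.

At zero temperature, $\phi_\infty(S)$ equals $0$, $1/2$ or $1$ according as $S$ is negative, zero or positive. Thus the site follows the majority of its neighbors, and a fair coin breaks ties. This is the rule in force until Section \ref{SEC:positive}.

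\section{Storage for Superlinear Time}\label{SEC:superlinear}

Our main result covers all time scales at once.

\begin{theorem}[Superlinear Time]\label{TM:main}
For all $\sqrt n\ge5$ and $t\in\mathbb N_0$,
\begin{equation}
I_n(t)\ge\frac1{42}\max\left\{\sqrt n,\ \frac{n}{1+4\sqrt{t/n}}\right\}.\label{EQ:main}
\end{equation}
In particular, if $a(n)\ge1$ and $t\le a(n)\cdot n$, then
\begin{equation*}
I_n(t)\ge\frac{n}{210\sqrt{a(n)}}\ge\frac{n}{210\,a(n)}.
\end{equation*}
\end{theorem}

\subsection{Walls and Tracks}

Let $R:=\lfloor(N-2)/3\rfloor$, and call rows $3,6,\ldots,3R$ \emph{tracks}. The tracks cut the rest of the grid into $R+1$ \emph{walls}, each made of at least two consecutive rows. A configuration is \emph{walled} if the walls, from the bottom up, are all-plus, all-minus, all-plus, and so on. The spins on the tracks are arbitrary (see Fig.~\ref{FIG:scheme}).

\begin{figure}[!t]
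\centering
$\begin{array}{|cccccccc|l}
\cline{1-8}
+&+&+&+&+&+&+&+&\\
+&+&+&+&+&+&+&+&\\ \cline{1-8}
\underline{B_4}&B_4&B_5&\underline{B_5}&B_5&B_6&\underline{B_6}&B_6&\text{track}\\ \cline{1-8}
-&-&-&-&-&-&-&-&\\
-&-&-&-&-&-&-&-&\\ \cline{1-8}
\underline{B_1}&B_1&B_2&\underline{B_2}&B_2&B_3&\underline{B_3}&B_3&\text{track}\\ \cline{1-8}
+&+&+&+&+&+&+&+&\\
+&+&+&+&+&+&+&+&\\ \cline{1-8}
\end{array}$
\caption{A walled configuration for $N=8$. With $\ell=2$, the tracks hold six bits, which are read at the underlined sites.}\label{FIG:scheme}
\end{figure}

\begin{lemma}[Tracks are Voter Models]\label{LEMMA:voter}
If $X_0$ is walled, then no spin in a wall ever changes. A selected track site takes the spin of a uniformly chosen horizontal neighbor.
\end{lemma}

\begin{IEEEproof}
A wall site has at least two neighbors in its own wall, one horizontal and one vertical, and at most one neighbor outside it. It therefore agrees with a strict majority and keeps its spin.

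The two vertical neighbors of a track site lie in opposite walls, so they cancel. If the site has one horizontal neighbor, or two that agree, it copies their spin. If it has two that disagree, it tosses a fair coin, which is the same as copying one of them at random.
\end{IEEEproof}

The next lemma takes the place of the Lifshitz law.

\begin{lemma}[Lifetime of a Run]\label{LEMMA:run}
Let $\sigma$ be walled, let $(c,j)$ be a track site, and let $\ell\ge1$ be an integer. Suppose that $\sigma(i,j)=b$ for all $i\in[N]$ with $|i-c|<\ell$. Then
\begin{equation*}
\mathbb P_\sigma\big(X_t(c,j)\ne b\big)\le\frac{t}{n\ell^2},\qquad\forall\, t\in\mathbb N_0.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Set $e_t(i):=\mathbb P_\sigma\big(X_t(i,j)\ne b\big)$. For $f:[N]\to\mathbb R$, let $\mathsf Af(i)$ be the average of $f$ over the one or two neighbors of $i$ in $[N]$. Each site is selected with probability $1/n$, so Lemma \ref{LEMMA:voter} gives
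\begin{equation}
e_{t+1}=\Big(1-\frac1n\Big)e_t+\frac1n\,\mathsf Ae_t.\label{EQ:recursion}
\end{equation}
The parabola $q(i):=(i-c)^2$ satisfies $\mathsf Aq\le q+1$. Indeed, equality holds if $1<i<N$ or $i=c$, and at an endpoint $i\ne c$ the only neighbor is closer to $c$.

We claim that $\ell^2e_t\le q+t/n$. This holds at $t=0$, because $e_0(i)=0$ unless $q(i)\ge\ell^2$. If it holds at time $t$, then \eqref{EQ:recursion} gives
\begin{equation*}
\ell^2e_{t+1}\le\Big(1-\frac1n\Big)q+\frac{q+1}n+\frac tn=q+\frac{t+1}n.
\end{equation*}
Evaluating the claim at $i=c$ proves the lemma.
\end{IEEEproof}

\subsection{Track-Based Achievability Scheme}\label{SUBSEC:scheme}

Fix an integer $\ell\ge1$. A \emph{center} is a track site whose column is congruent to $1$ modulo $2\ell-1$. Its \emph{cell} consists of the sites of that track at distance less than $\ell$ from it. The cells are disjoint. Denote the centers by $v_1,\ldots,v_K$. Since $N\le3R+4\le7R$ for $N\ge5$,
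\begin{equation}
K=R\left\lceil\frac N{2\ell-1}\right\rceil\ge\frac17\max\left\{\sqrt n,\ \frac n{2\ell-1}\right\}.\label{EQ:K}
\end{equation}
To write $B=(B_1,\ldots,B_K)\in\{-1,+1\}^K$, let $X_0$ be the walled configuration with spin $B_k$ throughout the $k$-th cell and $+1$ on any remaining track sites. To read $B_k$, look at $X_t(v_k)$.

\begin{IEEEproof}[Proof of Theorem \ref{TM:main}]
Take $\ell=\lfloor2\sqrt{t/n}\rfloor+1$, and let $B$ be uniformly distributed. Applying Lemma \ref{LEMMA:run} to each value of $B$ shows that $\mathbb P\big(X_t(v_k)\ne B_k\big)\le1/4$ for every $k$. Since $B$ and $X_0$ determine each other,
\begin{align}
I(X_0;X_t)&=K-H(B|X_t)\notag\\
&\stackrel{(a)}\ge K-\sum_{k=1}^KH\big(B_k\big|X_t(v_k)\big)\notag\\
&\stackrel{(b)}\ge K\big(1-h(1/4)\big),\label{EQ:fano}
\end{align}
where (a) holds because entropy is subadditive and conditioning cannot increase it, and (b) is Fano's inequality for a binary variable. Now $1-h(1/4)>1/6$ and $2\ell-1\le1+4\sqrt{t/n}$, so \eqref{EQ:K} and \eqref{EQ:fano} give \eqref{EQ:main}. The last assertion follows from $1+4\sqrt{a(n)}\le5\sqrt{a(n)}$.
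\end{IEEEproof}

The following remarks show that the scheme is also reliable. Neither is needed for Theorem \ref{TM:main}.

\begin{remark}[Operational Capacity]
Let $t\le an$ with $a\ge1$, fix $\epsilon\in(0,1)$, and take $\ell=\lceil\sqrt{8a/\epsilon}\,\rceil$. By Lemma \ref{LEMMA:run} and Markov's inequality, for every $B$, fewer than $K/8$ bits are misread with probability at least $1-\epsilon$. The Gilbert--Varshamov bound provides a binary code of length $K$ and minimum distance at least $K/4$ with at least $2^{K(1-h(1/4))}$ words. Restricting $B$ to this code stores $\Omega(n\sqrt{\epsilon/a})$ bits with maximal error probability at most $\epsilon$.
\end{remark}

\begin{remark}[Exponentially Small Errors]
The function $g(i):=\cosh(i-c)$ satisfies $\mathsf Ag\le\cosh(1)\,g$. The induction in Lemma \ref{LEMMA:run} therefore also gives
\begin{equation*}
\cosh(\ell)\,e_t\le\Big(1+\frac{\cosh(1)-1}n\Big)^tg.
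\end{equation*}
With $\ell=\lceil a\rceil$ and $t\le an$, we store $\Omega(n/a)$ bits, each misread with probability at most $2e^{-0.45a}$. The corresponding guarantee for droplets in \cite{GBP} is $e^{-\gamma\sqrt a}$ for some $\gamma>0$.
\end{remark}

\section{Infinite-Time Capacity}\label{SEC:infinite}

We next show that the term $\sqrt n$ in \eqref{EQ:main} has the correct order as $t\to\infty$. Call a configuration \emph{stable} if the chain never leaves it.

\begin{definition}[Stripes]
A configuration is \emph{striped} if it is constant on each row and every maximal run of consecutive rows with equal spin has at least two rows, or if the same holds for columns. The set of striped configurations is $\mathcal A_n$.
\end{definition}

\begin{theorem}[Infinite Time {\cite[Theorems 1 and 2]{GBP}}]\label{TM:infinite}
For $N\ge2$, the stable configurations are exactly the striped ones, and
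\begin{equation*}
\lim_{t\to\infty}I_n(t)=\log|\mathcal A_n|=\Theta(\sqrt n).
\end{equation*}
\end{theorem}

The substance of the theorem is the following lemma, proved in Appendix \ref{APPEN:absorb}. The deduction from it follows \cite{GBP}.

\begin{lemma}[Reaching Stripes]\label{LEMMA:absorb}
From any configuration, the chain reaches $\mathcal A_n$ with positive probability.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{TM:infinite}]
Striped configurations are stable by the neighbor count in Lemma \ref{LEMMA:voter}. Lemma \ref{LEMMA:absorb} shows that no others are. As $\Omega_n$ is finite, it also shows that $p_t:=\max_\sigma\mathbb P_\sigma(X_t\notin\mathcal A_n)$ tends to $0$.

A uniform input on $\mathcal A_n$ gives $I_n(t)\ge\log|\mathcal A_n|$. Conversely, once $p_t\le1/2$, every input satisfies
\begin{equation*}
I(X_0;X_t)\le H(X_t)\le h(p_t)+\log|\mathcal A_n|+np_t.
\end{equation*}

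Finally, $N$ can be written as an ordered sum of integers at least two in $f_{N-1}$ ways, where $f_1=f_2=1,f_3=2,\ldots$ are the Fibonacci numbers. (The recursion comes from asking whether the last summand equals two.) Choosing a direction and the spin of the first stripe counts each constant configuration twice and every other striped configuration once. Hence $|\mathcal A_n|=4f_{N-1}-2=2^{\Theta(\sqrt n)}$.\footnote{The value $4f_{N-1}$ in \cite[Proposition 3]{GBP} includes this double count, which does not affect the asymptotics.}
\end{IEEEproof}

\section{Storage at Positive Temperature}\label{SEC:positive}

For $\beta<\infty$ the walls can develop defects. However, a defect affects a bit only if it arises near that bit's center.

\begin{theorem}[Exponential Time in $\beta$]\label{TM:positive}
Let $\sqrt n\ge5$ and $1\le a\le e^\beta/100$. For all $t\le an$,
\begin{equation*}
I_n^{(\beta)}(t)\ge\frac1{91}\max\left\{\sqrt n,\ \frac n{5\sqrt a}\right\}.
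\end{equation*}
The same bound holds for the continuous-time SIM, with a rate-one clock at each site, at all times $s\le a/30$.
\end{theorem}

Taking $a=e^\beta/100$ covers all $s\le e^{c\beta}$, for any fixed $c<1$ and sufficiently large $\beta$. This gives the $\Omega(\sqrt n)$ bound of \cite[Theorem 9]{GBP}. The proof compares the chain with its zero-temperature version through the next lemma, proved in Appendix \ref{APPEN:coupling}.

\begin{lemma}[Local Comparison]\label{LEMMA:coupling}
Let $(X_t)$ and $(Y_t)$ be the chains at inverse temperatures $\beta$ and $\infty$, started at the same walled configuration. They can be coupled so that, for every track site $v$, every $a\ge1$ and every $t\le an$,
\begin{equation*}
\mathbb P\big(X_t(v)\ne Y_t(v)\big)\le460\,a^2e^{-2\beta}+2^{-22}.
\end{equation*}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{TM:positive}]
Use the scheme of Section \ref{SUBSEC:scheme} with $\ell=\lfloor2\sqrt a\rfloor+1$, so that $2\ell-1\le5\sqrt a$. By Lemmas \ref{LEMMA:run} and \ref{LEMMA:coupling}, at any $t\le an$ each bit is misread with probability at most $1/4+1/20$.

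The continuous-time chain at time $s$ is the discrete-time chain after an independent Poisson number of steps, with mean $sn$. For $s\le a/30$, this number exceeds $an$ with probability at most $1/30$.

In both settings the error probability is thus at most $1/3$. As in \eqref{EQ:fano}, the mutual information is at least $K(1-h(1/3))>K/13$, and \eqref{EQ:K} completes the proof.
\end{IEEEproof}

\section{Discussion and Future Directions}\label{SEC:discussion}

The superlinear-time theorem of \cite{GBP} does not depend on how curved interfaces move. Pinning each interface between two frozen stripes makes the dynamics linear, and it also reduces the area needed for each bit.

The main open problem is a converse. Theorem \ref{TM:main} is order optimal for $t=O(n)$, since $I_n(t)\le n$, and for $t\to\infty$, by Theorem \ref{TM:infinite}. We do not know whether \eqref{EQ:main} is order optimal in between. If it is, the capacity drops to order $\sqrt n$ at $t$ of order $n^2$.

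At positive temperature, Lemma \ref{LEMMA:coupling} counts every nearby thermal flip as a failure, although many such flips should heal. Taking this into account may extend the storage time well beyond $e^\beta$.

\appendices

\section{Proof of Lemma \ref{LEMMA:absorb}}\label{APPEN:absorb}

A site can flip if and only if at least half of its neighbors disagree with it. Hence the number $D$ of edges joining opposite spins never increases. Every state leads to a closed communicating class, and $D$ is constant on such a class. Let $\sigma$ have the most pluses in its closed class. It suffices to show that $\sigma$ is striped.

By the choice of $\sigma$, no minus site can flip. In particular, a minus site has at most one plus neighbor. As in bootstrap percolation \cite{AL} (see also \cite{SKR}), this forces the pluses to form rectangles. Indeed, let $Q$ be an all-plus rectangle that is maximal under inclusion, and suppose that a site just outside one of its sides is plus. The next site along that side then has two plus neighbors, so it is plus too. Continuing in both directions enlarges $Q$, a contradiction. Thus every site outside $Q$ and adjacent to it is minus, and the maximal rectangles are the connected components of the pluses.

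We rule out two shapes for $Q$.
\begin{itemize}
\item Suppose $Q$ has neither full width nor full height. After reflections, it misses the top row and the rightmost column of the grid. Flip its sites row by row from the top, each row from right to left. Each flip is allowed, because the neighbors above and to the right are minus by then.
\item Suppose $Q$ is a single full row or column. Flip its sites from one end to the other. Each flip is allowed, because the site has at least two neighbors and at most one of them is still plus.
\end{itemize}
In either case the last flip occurs at a site with only minus neighbors. It lowers $D$, which is impossible within the class.

Every plus component is therefore a full-length stripe of thickness at least two. Distinct components are disjoint, so they are parallel, say horizontal. A run consisting of a single minus row cannot occur, since its first site has only one minus neighbor and could flip. Hence $\sigma$ is striped.

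\section{Proof of Lemma \ref{LEMMA:coupling}}\label{APPEN:coupling}

We use the standard method of paths of disagreement (see, e.g., \cite{HS}), confined to five rows.

At step $s$, both chains select the same site $V_s$ and use the same $U_s\sim\mathsf{Unif}(0,1)$, with all these variables independent. The new spin is $+1$ if and only if $U_s\le\phi_\beta(S)$, respectively $U_s\le\phi_\infty(S)$, where $S$ is the neighbor sum in the chain concerned. Let $\delta:=e^{-2\beta}$, and call step $s$ \emph{faulty} if $U_s\notin(\delta,1-\delta)$. This has probability at most $2\delta$. We have $\phi_\beta(S)\ge1-\delta$ for $S\ge1$, $\phi_\beta(S)\le\delta$ for $S\le-1$, and $\phi_\beta(0)=1/2$. So in a non-faulty step, both chains apply the zero-temperature rule with the same coin.

Let $v$ lie on track $j$, and let $Z$ be the union of rows $j-2,\ldots,j+2$. Suppose that step $s$ is not faulty, that $u:=V_s\in Z$, and that $X_{s-1}=Y_{s-1}$ on $\mathcal N_u\cap Z$. We claim that $X_s(u)=Y_s(u)$. This is clear if $\mathcal N_u\subseteq Z$. Otherwise $u$ lies in row $j\pm2$. It then has one neighbor outside $Z$ and at least two inside, and the latter belong to its own wall. They carry that wall's spin in $Y_{s-1}$ by Lemma \ref{LEMMA:voter}, and hence also in $X_{s-1}$. Both chains therefore give $u$ that spin.

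Now suppose that $X_t(v)\ne Y_t(v)$. Set $u_1:=v$, and let $s_1\le t$ be the last step that selected it, which exists because $X_0=Y_0$. If that step is not faulty, the claim gives a neighbor $u_2\in Z$ at which the chains disagree at time $s_1-1$. Let $s_2<s_1$ be the last step before $s_1$ that selected $u_2$, and continue. The times decrease, so this procedure ends at a faulty step. With $m:=\lceil22a\rceil\le23a$, at least one of the following events occurs:
\begin{enumerate}
\item Some faulty step $s\le t$ selects a site of $Z$ at distance less than $m$ from $v$.
\item There are a walk $u_1=v,u_2,\ldots,u_m$ in the grid and times $t\ge s_1>\cdots>s_m\ge1$ with $V_{s_k}=u_k$ for all $k$.
\end{enumerate}
The first event involves at most $10m$ sites, so its probability is at most
\begin{equation*}
t\cdot\frac{10m}n\cdot2\delta\le460\,a^2\delta.
\end{equation*}
By a union bound and $8e<22$, the second has probability at most
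\begin{equation*}
4^m\binom tm n^{-m}\le\Big(\frac{4ea}m\Big)^m\le2^{-m}\le2^{-22}.
\end{equation*}
Adding the two bounds proves the lemma.

\end{document}
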